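\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,cite,hyperref}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\rd}{{\rm d}}
\newcommand{\ri}{{\rm i}}
\newcommand{\re}{{\rm e}}
\newcommand{\cB}{{\cal B}}
\newcommand{\cD}{{\cal D}}
\newcommand{\cM}{{\cal M}}
\newcommand{\cV}{{\cal V}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\fT}{{\mathfrak T}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\av}[1]{\langle\!\langle #1\rangle\!\rangle}

\begin{document}

\begin{center}
{\Large\bf On quantum self-duality in $4p$ dimensions: the induced action}\\[4mm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Kuzenko has shown that self-dual electrodynamics extends from four to $4p$ dimensions at the classical level, and has posed the problem of finding the induced action of a gauge $(2p-1)$-form coupled to a dilaton and an axion. We solve this problem, thereby carrying the extension to one loop. For every $p$, any number $N$ of gauge fields and any curved background, the induced action is expressed as a sum of $2p$ noncommutative residues. It is proved to be real, Weyl invariant and $\mathsf{Sp}(2N,\mathbb R)$ invariant. In flat space we obtain a formula for all its vertices and the exact coefficient of its kinetic term. For a three-form in eight flat dimensions we derive the complete nonlinear Lagrangian.
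\end{abstract}

\section{Introduction}

The theory of duality rotations, founded by Gaillard and Zumino \cite{GZ} and applied to nonlinear electrodynamics by Gibbons and Rasheed \cite{GR}, has a counterpart for gauge $(n-1)$-forms in $d=2n=4p$ dimensions \cite{AT,ABMZ}. Each four-dimensional self-dual model gives rise to such a higher-dimensional theory \cite{BLM,K}. A coupling to scalars enlarges the duality group of $N$ gauge fields from $\mathsf U(N)$ to $\mathsf{Sp}(2N,\mathbb R)$.

Let $(M,g)$ be a closed oriented Riemannian manifold of dimension $d=2n=4p$, so that $*^2=1$ on $n$-forms. We consider a column $A$ of $N$ gauge $(n-1)$-forms with Euclidean action
\begin{equation}
S=\frac12\int\Big(F^{\rm T}\wedge Y*F+\ri\,F^{\rm T}\wedge\fa F\Big)~,\qquad F=\rd A~,\qquad \tau=\fa+\ri Y~.
\label{action}
\end{equation}
Here $\fa(x)$ and $Y(x)>0$ are real symmetric $N\times N$ matrices. For $N=1$, $\fa$ is the axion and $Y=\re^{-\varphi}$ describes the dilaton. Integrating out $A$ produces a logarithmic divergence
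\begin{equation}
\Gamma_{\log}=-{\mathfrak b}[g,\tau]\ln\Lambda~,\qquad
I[g,\tau]:={\mathfrak b}[g,\tau]-{\mathfrak b}[g,\ri]\equiv\frac1{(4\pi)^n}\int\rd^dx\sqrt g\,L~.
\label{Idef}
\end{equation}
The subtracted term is the integrated Weyl anomaly of the free fields, and $I$ is the induced action. Any nonlinear self-dual model with the standard weak-field expansion, such as Born-Infeld form electrodynamics, reduces to \eqref{action} at second order in $F$. Hence all these models share the same one-loop divergence on backgrounds with $F=0$.

In four dimensions, $I$ was found by Osborn \cite{Osborn} for $N=1$ (see also \cite{BPT}), and by Grasso, Kuzenko and Pinelli \cite{GKP} for all $N$. In these works the symmetries of $I$ become visible at the end of a heat kernel calculation. Beyond four dimensions, Osborn and Stergiou \cite{OS} treated a two-form with a single local coupling in $d=6$. Gilkey {\it et al.} \cite{GKVZ} quantised forms coupled to a dilaton alone and computed the difference between dual effective actions. Weyl invariant $\sigma$-models exist in every even dimension \cite{Berard}, but the symmetries do not single out $I$ even for $d=4$. The quantisation of \eqref{action} and the calculation of $I$ for $n>2$ were formulated as open problems in \cite{K}.

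Our main result is as follows. Let $\Pi$ be the $L^2$-orthogonal projector onto exact $n$-forms, and set
\begin{equation}
\cB:=2\Pi-1~,\qquad X:=\frac1{2\ri}\,Y^{-1/2}\,[\cB,\tau]\,Y^{-1/2}~.
\end{equation}
Then, for all $p$, $N$, $g$ and $\tau$,
\begin{equation}
I[g,\tau]=-\frac18\Res\ln\big(1+X^\dagger X\big)=\frac18\sum_{k=1}^{n}\frac{(-1)^k}{k}\Res\big(X^\dagger X\big)^k~,
\label{main}
\end{equation}
where $\Res$ is the Wodzicki residue, the integral of a local density. The operator $\cB$ is the one used by Connes \cite{Connes} to generalise the Polyakov action. His functional $\Res([\cB,f][\cB,h])$, studied in higher dimensions by Ugalde \cite{Ugalde}, is proportional to the part of \eqref{main} that is quadratic in the fluctuation of $\tau$. The nonlinear functional \eqref{main} and its identification with the induced action appear to be new.

We quantise the theory in section 2 and prove \eqref{main} in section 3. Section 4 is devoted to flat space of any dimension $4p$. The explicit eight-dimensional Lagrangian, eq.~\eqref{L8}, is derived in section 5 and tested in section 6.

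\section{Covariant quantisation}

As in the dilaton case \cite{GKVZ}, we define the measures for $A$ and its ghosts by the inner product $\int\alpha^{\rm T}\wedge Y*\beta$. The corresponding adjoint of $\rd$ is $\delta_Y=Y^{-1}\rd^\dagger Y$, where $\rd^\dagger$ is the usual codifferential. On $k$-forms, $0\le k\le n-1$, we introduce
\begin{equation}
K_k:=Y^{-1}\rd^\dagger m_{k+1}\rd~,\qquad \Delta_k:=K_k+\rd\,\delta_Y~,
\end{equation}
where
\begin{equation}
m_k:=Y\quad(k<n)~,\qquad m_n\equiv m:=Y+\ri\,\fa\,*~.
\end{equation}
Thus $K_{n-1}$ is the kinetic operator of \eqref{action}, and $K_k=\delta_Y\rd$ for $k<n-1$. The axion enters through $\rd^\dagger(\fa*\rd A)=\pm*(\rd\fa\wedge\rd A)$, which is of first order in derivatives of $A$. Therefore every $\Delta_k$ is of Laplace type. Since $K_k\rd=0$ and $\delta_YK_k=0$, we also have
\begin{equation}
\Delta_k\,\rd=\rd\,\Delta_{k-1}~,\qquad \delta_Y\Delta_k=\Delta_{k-1}\delta_Y~,\qquad 1\le k\le n-1~.
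\label{inter}
\end{equation}

We apply Schwarz's prescription for reducible quadratic actions \cite{Schwarz}. Apart from zero-mode factors and the sum over fluxes, which do not affect the local divergence, it gives
\begin{equation}
Z=\prod_{k=0}^{n-1}({\rm Det}\,K_k)^{(-1)^{n-k}/2}~,
\end{equation}
with $K_k$ restricted to the image of $\delta_Y$. By \eqref{inter}, ${\rm Det}\,\Delta_k={\rm Det}\,K_k\,{\rm Det}\,K_{k-1}$, and so
\begin{equation}
\Gamma=-\ln Z=\frac12\sum_{j=0}^{n-1}(-1)^j(j+1)\ln{\rm Det}\,\Delta_{n-1-j}~.
\end{equation}
Let $b(\Delta)$ denote the coefficient of $t^0$ in the small-$t$ expansion of $\Tr\re^{-t\Delta}$. With the proper-time cutoff $t>\Lambda^{-2}$ we arrive at
\begin{equation}
{\mathfrak b}[g,\tau]=\sum_{j=0}^{n-1}(-1)^j(j+1)\,b(\Delta_{n-1-j})~.
\label{btot}
\end{equation}
From here on, \eqref{Idef} and \eqref{btot} are the definition of $I$.

\section{Different forms of the induced action}

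For a classical pseudodifferential operator $O$, let $\sigma_{-d}$ be the part of its symbol that is homogeneous of degree $-d$. The residue is
\begin{equation}
\Res O=\frac1{(2\pi)^d}\int\rd^dx\int_{|\xi|=1}\tr\sigma_{-d}(x,\xi)~.
\end{equation}
We need the following known facts \cite{Wodzicki,Scott}. The residue is independent of the metric and is cyclic. It vanishes on differential operators, including multiplications, and on operators of order less than $-d$. For a family of Laplace-type operators with fixed $g$,
\begin{equation}
\dot b(\Delta)=-\frac12\Res\big(\dot\Delta\,\Delta^{-1}\big)~,
\label{var}
\end{equation}
where the dot is the derivative along the family.\footnote{Indeed, the variation of $\Tr\re^{-t\Delta}$ is $-t\Tr(\dot\Delta\re^{-t\Delta})$, and the coefficient of $t^{-1}$ in $\Tr(\dot\Delta\re^{-t\Delta})$ is $\frac12\Res(\dot\Delta\Delta^{-1})$.}

All operator identities below hold modulo smoothing operators, and an inverse means a parametrix. In particular, harmonic forms may be ignored, so that $*\Pi*=1-\Pi$ and
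\begin{equation}
\cB^2=1~,\qquad \cB^\dagger=\cB~,\qquad \cB*=-*\cB~.
\end{equation}

\subsection{Elimination of the ghosts}

We first show that, along any family $\tau_s$,
\begin{equation}
\dot I=-\frac14\Res\big(T^{-1}\dot T\big)~,\qquad T:=\frac12\big(m+\cB m\cB\big)~.
\label{T}
\end{equation}
The operator $T$ is elliptic of order zero, since the Hermitian part of its principal symbol is $Y$. The cancellation used in the proof is similar to that in \cite{ST,GKVZ}.

Write $G_k=\Delta_k^{-1}$ and define
\begin{equation}
\kappa_k:=\Res(\dot K_kG_k)~,\qquad e_k:=\Res\big(\dot m_k\,\rd\,G_{k-1}Y^{-1}\rd^\dagger\big)~,\qquad \kappa_{-1}=e_0=0~.
\end{equation}
By \eqref{inter} and cyclicity, $\Res(\rd\,\dot\delta_YG_k)=\Res(\dot\delta_Y\rd\,G_{k-1})=\kappa_{k-1}$. Hence \eqref{var} gives $\dot b(\Delta_k)=-\frac12(\kappa_k+\kappa_{k-1})$. Next,
\begin{equation}
\dot K_k=-Y^{-1}\dot YK_k+Y^{-1}\rd^\dagger\dot m_{k+1}\rd~,\qquad
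K_kG_k=1-\rd\,G_{k-1}Y^{-1}\rd^\dagger Y~,
\end{equation}
and therefore $\kappa_k=e_k+e_{k+1}$. The sum \eqref{btot} collapses:
\begin{equation}
\dot I=-\frac12\sum_{j=0}^{n-1}(-1)^j\kappa_{n-1-j}=-\frac12e_n=-\frac12\Res(\dot mW)~,\qquad
W:=\rd\,G_{n-1}Y^{-1}\rd^\dagger~.
\end{equation}
The operator $W$ obeys $W=\Pi W\Pi$ and
\begin{equation}
Wm\,\rd=\rd\,G_{n-1}K_{n-1}=\rd\,(1-\rd\,G_{n-2}\delta_Y)=\rd~.
\end{equation}
It thus inverts $\Pi m\Pi$ on the image of $\Pi$. Since $T=\Pi m\Pi+(1-\Pi)m(1-\Pi)$, this means that $W=\Pi T^{-1}$ and $\dot I=-\frac12\Res(\Pi T^{-1}\dot T)$. Conjugation by $*$ preserves $T$ and exchanges $\Pi$ with $1-\Pi$. The two blocks of $T$ therefore contribute equally, which proves \eqref{T}.

\subsection{Duality invariance}

In terms of $P_\pm=\frac12(1\pm*)$ we have $m=\ri\bar\tau P_+-\ri\tau P_-$. The operator $T$ commutes with $P_\pm$, and its two chiral blocks are conjugate to each other under $\cB$. One of them is
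\begin{equation}
TP_-=\cD P_-~,\qquad \cD:=\frac1{2\ri}\big(\tau-\cB\bar\tau\cB\big)=\cB\,Y^{1/2}C\,Y^{1/2}~,
\end{equation}
where we have introduced the self-adjoint operator
\begin{equation}
C:=\frac1{2\ri}Y^{-1/2}\big(\cB\tau-\bar\tau\cB\big)Y^{-1/2}~.
\end{equation}
Variations of the factors $Y^{1/2}$ lead to residues of multiplication operators, which vanish. Hence
\begin{equation}
\dot I=-\frac12\Res\big(P_-\cD^{-1}\dot\cD\big)=-\frac14\Res\big(C^{-1}\dot C\big)+\frac14\Res\big(*\,C^{-1}\dot C\big)~.
\label{split}
\end{equation}

Consider an $\mathsf{Sp}(2N,\mathbb R)$ transformation $\tau'=({\sf a}\tau+{\sf b})J^{-1}$, with $J={\sf c}\tau+{\sf d}$. The constant matrices commute with $\cB$, and the symplectic conditions give
\begin{equation}
\cB\tau'-\bar\tau'\cB=(J^{\dagger})^{-1}(\cB\tau-\bar\tau\cB)J^{-1}~,\qquad
[\cB,\tau']=(J^{\rm T})^{-1}[\cB,\tau]J^{-1}~,
\end{equation}
as well as $Y'=(J^\dagger)^{-1}YJ^{-1}$. It follows that $u:=Y^{1/2}J^{-1}Y'^{-1/2}$ is a unitary matrix and
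\begin{equation}
C'=u^\dagger Cu~,\qquad X'=u^{\rm T}Xu~.
\label{cov}
\end{equation}
Terms containing $\dot u$ are again residues of multiplication operators. So each of the two terms on the right of \eqref{split} is duality invariant.

\subsection{Absence of parity-odd terms}

We claim that the last term in \eqref{split} vanishes. It is the part of $\dot I$ that changes sign with the orientation. In terms of
\begin{equation}
w:=(\tau-\ri)(\tau+\ri)^{-1}
\end{equation}
it has the form $\int\sqrt g\,\tr(\dot wE+\dot{\bar w}E')$. Since $I$ is a sum of heat coefficients, $E$ and $E'$ are polynomials in the derivatives of $g$, $w$ and $\bar w$, with $d$ derivatives in each monomial. They are duality covariant by the previous subsection.

Fix a point, choose normal coordinates there, and use a duality transformation to set $w=0$ at that point. Consider a monomial of $E$ or $E'$ with $r$ differentiated metric factors and $v$ differentiated factors of $w$ or $\bar w$. The residual duality group contains the rotations $w\to\re^{\ri\theta}w$, under which $E$ and $E'$ have charges $-1$ and $+1$. Hence $v$ is odd.

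We now count indices as in the heat equation proof of the index theorem \cite{ABP}. By Weyl's theorem, a parity-odd invariant is a sum of complete contractions with one Levi-Civita tensor. A factor $\partial^kw$ or $\partial^k\bar w$, with $k\ge1$, is symmetric and can absorb at most one index of that tensor. A factor $\partial^kg_{ab}$, with $k\ge2$, can absorb at most two. This gives $d\le2r+v$, while the number of derivatives gives $2r+v\le d$. Hence $v=d-2r$ is even. The two conditions are incompatible, and so $E=E'=0$. We conclude that
\begin{equation}
\dot I=-\frac14\Res\big(C^{-1}\dot C\big)=-\frac14\Res\big(\cD^{-1}\dot\cD\big)~.
\label{even}
\end{equation}

\subsection{The residue formula and its doubled form}

Introduce the $2N\times2N$ matrix
\begin{equation}
\cV=\frac1{\sqrt2}\,Y^{-1/2}\begin{pmatrix}1&\tau\\1&\bar\tau\end{pmatrix}~,\qquad
\cV^{-1}=\frac1{\ri\sqrt2}\begin{pmatrix}-\bar\tau&\tau\\1&-1\end{pmatrix}Y^{-1/2}~.
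\end{equation}
Direct multiplication gives
\begin{equation}
\cV\cB\cV^{-1}=\begin{pmatrix}\bar C&X\\-X^\dagger&C\end{pmatrix}~,
\label{block}
\end{equation}
where $\bar C$ is the complex conjugate of $C$ and is also self-adjoint. The left-hand side squares to one. Therefore
\begin{equation}
C^2=1+X^\dagger X~,\qquad \bar C^2=1+XX^\dagger~.
\label{C2}
\end{equation}
Since $X$ has order $-1$, the residue of $(X^\dagger X)^k$ vanishes for $k>n$. Thus $\Res\ln(1+X^\dagger X)$ is a finite sum, and its variation equals $2\Res(C^{-1}\dot C)$. Integrating \eqref{even} along the segment from $\tau=\ri$, where $X=0$, we obtain \eqref{main}.

The symmetries can now be read off. Duality invariance follows from \eqref{cov}. Neither the space of exact $n$-forms nor the $L^2$ product of $n$-forms changes under a Weyl rescaling. Hence $\cB$ and $I$ are Weyl invariant. Finally, $I$ is real because $X^\dagger X$ is self-adjoint.

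A second form of $I$ is better suited to explicit calculations. Consider \eqref{action} for $2N$ gauge fields with no axion, and with $Y$ replaced by the matrix
\begin{equation}
\cM:=\cV^\dagger\cV=\begin{pmatrix}Y^{-1}&Y^{-1}\fa\\ \fa Y^{-1}&Y+\fa Y^{-1}\fa\end{pmatrix}
\end{equation}
familiar from the doubled formalism \cite{CJLP}. Its induced action is exactly twice ours,
\begin{equation}
I[g,\ri\cM]=2I[g,\tau]~.
\label{double}
\end{equation}
To see this, apply \eqref{T} to the doubled system. The Hermitian part of \eqref{block} is block diagonal, and so
\begin{equation}
\cB T=\frac12(\cB\cM+\cM\cB)=\cV^\dagger\,{\rm diag}(\bar C,C)\,\cV~.
\end{equation}
By \eqref{C2} and cyclicity, $C$ and $\bar C$ each contribute $\dot I[g,\tau]$. Both sides of \eqref{double} vanish at $\tau=\ri$, which completes the proof.

\section{The induced action in flat space}

From now on $g$ is flat, and $\tau$ is periodic or constant outside a compact set. By Weyl invariance and locality, the results also determine $I$ on conformally flat backgrounds. The symbol $\simeq$ denotes equality up to a total derivative.

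\subsection{Vertices}

With $w'=\cB\bar w\cB$, one has $\cD=(1-w)^{-1}(1-ww')(1-w')^{-1}$. The outer factors do not contribute to \eqref{even}. The Taylor series of $I$ about $\tau=\ri$ is therefore
\begin{equation}
I=\sum_{k=1}^\infty\frac1{4k}\Res\big(w\cB\bar w\cB\big)^k~.
\label{Taylor}
\end{equation}
In flat space the symbol of $\cB$ is minus the action on $n$-forms of the reflection $r_\xi=1-2\xi\xi^{\rm T}/\xi^2$. Insert plane waves in \eqref{Taylor}, and let $\ell_1,\dots,\ell_{2k}=0$ be the partial sums of their momenta. Per unit volume, the residue is the trace of their amplitudes multiplied by
\begin{equation}
\frac1{(2\pi)^d}\int_{|\xi|=1}\Big\{\chi\big(r_{\xi+\ell_1}\cdots r_{\xi+\ell_{2k}}\big)\Big\}_{-d}~,\qquad
\chi(R):=\det(1+zR)\Big|_{z^n}~.
\label{vertex}
\end{equation}
The braces select the term of degree $-d$ in $\xi$. Every vertex, in every dimension $4p$, is thus the integral of a polynomial over the sphere.

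For $k=1$, the product $r_{\xi+\ell}r_\xi$ is a rotation through $2\theta$, where $\theta$ is the angle between $\xi$ and $\xi+\ell$. Its character is $\chi=\binom dn-4\binom{d-2}{n-1}\sin^2\theta$. If $\psi$ is the angle between the unit vector $\xi$ and $\ell$, then
\begin{equation}
\sin^2\theta=\frac{\ell^2\sin^2\psi}{(\xi+\ell)^2}~,\qquad
\{\sin^2\theta\}_{-d}=|\ell|^d\sin\psi\,\sin(d-1)\psi~.
\end{equation}
For even $n$ we have
\begin{equation}
\int_0^\pi\sin^{d-1}\psi\,\sin(d-1)\psi\,\rd\psi=-\frac{\pi}{2^{d-1}}~,\qquad
\binom{d-2}{n-1}{\rm Vol}(S^{d-2})=\frac{2(4\pi)^{n-1}}{(n-1)!}~.
\end{equation}
These relations give
\begin{equation}
L\simeq\frac1{(n-1)!}\tr\big(\bar w\,\Box^nw\big)+O(w^4)~.
\label{kin}
\end{equation}
This confirms the form of the leading term anticipated in \cite{K} and fixes its coefficient. On a conformally flat manifold $\Box^n$ becomes the critical GJMS operator \cite{GJMS}, in agreement with \cite{Ugalde}.

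\subsection{A manifestly covariant expression}

We now take $N=1$ and use \eqref{double}. Conjugation by $\cV$ turns $\partial_a$ into the flat connection
\begin{equation}
\cV\partial_a\cV^{-1}=D_a+\Theta_a~,\qquad
D_a=\partial_a+\frac{\ri\,\partial_a\fa}{2Y}\sigma_3~,\qquad
\Theta_a=\begin{pmatrix}0&P_a\\ \bar P_a&0\end{pmatrix}~,\qquad P_a=\frac{\partial_a\tau}{2\ri Y}~.
\end{equation}
On $P_b$ and its derivatives, $D_a$ acts as $\partial_a+\ri\,\partial_a\fa/Y$. We define
\begin{equation}
Q_{ab}:=D_aP_b=\frac1{2\ri Y}\Big(\partial_a\partial_b\tau+\frac\ri Y\partial_a\tau\,\partial_b\tau\Big)~,\qquad
f_{ab}:=P_a\bar P_b-P_b\bar P_a~,\qquad \rho:=P_a\bar P_a~.
\end{equation}
Duality transformations multiply $P$ and $Q$ by a common phase. We regard $Q$ and $f$ as $d\times d$ matrices, denote the matrix trace by square brackets, and set
\begin{equation}
q:=[Q]~,\qquad \eta:=[f^2]=2\rho^2-2|P_aP_a|^2~,\qquad j_b:=\partial_af_{ab}~.
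\end{equation}
Since $f$ has rank at most two, $[f^4]=\eta^2/2$. Flatness of $D+\Theta$ implies $\Omega_{ab}:=[D_a,D_b]=-\sigma_3f_{ab}$.

Let $\varepsilon^a$ and $\iota^a$ be exterior and interior multiplication, and write $\hat A:=A_{ab}(\varepsilon^a\iota^b-\iota^b\varepsilon^a)$ for any matrix $A$. The Laplacians of the doubled system are conjugate to the anticommutator of $\varepsilon^a(D_a+\Theta_a)$ and $-\iota^b(D_b-\Theta_b)$, which is
\begin{equation}
\Delta=-D^2+U~,\qquad U=\rho+\hat Z~,\qquad
Z_{ab}=D_a\Theta_b+[\Theta_a,\Theta_b]=\begin{pmatrix}f_{ab}&Q_{ab}\\ \bar Q_{ab}&-f_{ab}\end{pmatrix}~.
\label{Lap}
\end{equation}
Write the heat expansion as $\Tr\re^{-t\Delta}\sim(4\pi t)^{-n}\sum_k\frac{(-t)^k}{k!}\int\tr O_k$. Then \eqref{btot} and \eqref{double} give
\begin{equation}
L\simeq\frac1{n!}\av{O_n}~,\qquad \av{O}:=\frac12\tr_{2\times2}\fT(O)~,\qquad
\fT(O):=\sum_{j=0}^{n-1}(-1)^j(j+1)\tr_{\Lambda^{n-1-j}}O~.
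\label{LOn}
\end{equation}

The weighted trace $\fT$ can be evaluated once and for all. It is the coefficient of $z^{n-1}$ in $(1+z)^{-2}\tr_\Lambda(z^{\deg}O)$. The latter trace is $(1+z)^d$ times a free-fermion average, with contractions
\begin{equation}
\langle\varepsilon^a\iota^b\rangle=\nu\,\delta^{ab}~,\qquad
\langle\iota^b\varepsilon^a\rangle=\bar\nu\,\delta^{ab}~,\qquad \nu=\frac z{1+z}~,\qquad\bar\nu=\frac1{1+z}~.
\end{equation}
By Wick's theorem, $\fT(\hat A_1\cdots\hat A_k)$ is a sum over permutations of $1,\dots,k$. A cycle $(i_1\dots i_l)$ contributes the factor
\begin{equation}
-2^l\,\gamma_{i_1i_2}\cdots\gamma_{i_li_1}\,[A_{i_1}\cdots A_{i_l}]~,\qquad
\gamma_{ij}=\begin{cases}\bar\nu~,&i<j~,\\ \frac12(\bar\nu-\nu)~,&i=j~,\\ -\nu~,&i>j~,\end{cases}
\label{Wick}
\end{equation}
and in the resulting polynomial one substitutes
\begin{equation}
\nu^r\bar\nu^s~\longrightarrow~\binom{d-2-r-s}{n-1-r}~.
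\label{rule}
\end{equation}

As a first example, take $d=4$. Here $\fT(1)=2$, $\fT(\hat A)=0$ and $\fT(\hat A\hat B)=4[AB]-2[A][B]$. Using $O_2=U^2+\frac16\Omega_{ab}\Omega_{ab}$ and $[Q\bar Q]\simeq|q|^2-\eta$, we find
\begin{equation}
L^{(d=4)}\simeq\rho^2-|q|^2+2[Q\bar Q]+\frac{11}6\eta\simeq|q|^2+\frac23\rho^2+\frac13|P_aP_a|^2~.
\end{equation}
This is Osborn's flat-space Lagrangian \cite{Osborn}, including its normalisation.

As a second example, let $d$ be arbitrary and let $\tau$ depend on one coordinate. Then $f=0$, and the one-dimensional part of \eqref{Lap} is $-D^2+\Theta^2\pm D\Theta$. The two signs are related by conjugation with $\sigma_3$. The operator with the upper sign is the square of ${\sf L}=\ri\sigma_3(D-\Theta)$, which is the Lax operator of the defocusing nonlinear Schr\"odinger equation \cite{ZS}. Per unit transverse volume,
\begin{equation}
I=\frac1{2(4\pi)^{(d-1)/2}}\binom{d-2}{n-1}\Tr\re^{-t{\sf L}^2}\Big|_{t^{(d-1)/2}}~.
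\end{equation}
In every dimension $4p$, the induced action of such a background is therefore a conserved charge of that integrable equation. For $d=4$ it is the Hamiltonian, with density $|DP|^2+|P|^4$.

\section{The three-form in eight dimensions}

Let $d=8$ and $N=1$. A semicolon denotes $D_a$, and for two matrices we write
\begin{equation}
(A|B):=6[AB]-[A][B]~.
\end{equation}
The complete induced Lagrangian in flat space is
\begin{align}
24L\simeq{}&\frac45\big(D^2Q\big|D^2\bar Q\big)+4(\Box\rho)^2+\frac{158}{35}[\Box f\,\Box f]
+8\rho\,(Q_{;a}|\bar Q_{;a})-8(\Box\rho)(Q|\bar Q)\nonumber\\
&-\frac85f_{ab}(Q_{;a}|\bar Q_{;b})+96[fQ_{;a}\bar Q_{;a}]-96[(\Box f)Q\bar Q]+{\cal Q}\nonumber\\
&+40\rho\,\rho_{;a}\rho_{;a}-40\eta\,\Box\rho+\frac{128}3\rho\,[f_{;a}f_{;a}]-\frac83\rho\,j_aj_a\nonumber\\
&+\Big(24\rho^2-\frac45\eta\Big)(Q|\bar Q)+576\rho\,[fQ\bar Q]+{\cal R}\nonumber\\
&+20\rho^4+124\rho^2\eta+\frac{79}3\eta^2~,
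\label{L8}
\end{align}
where
\begin{align}
{\cal Q}={}&4|q|^4-32|q|^2[Q\bar Q]+64[Q\bar Q]^2+32[Q^2][\bar Q^2]+32[Q\bar QQ\bar Q]-128[Q^2\bar Q^2]\nonumber\\
&+\big(32q[Q\bar Q^2]-8q^2[\bar Q^2]+{\rm c.c.}\big)~,\\
{\cal R}={}&16\eta\big(4[Q\bar Q]-|q|^2\big)+32\big(q[f^2\bar Q]+{\rm c.c.}\big)+128[f^2Q\bar Q]-320[fQf\bar Q]~.
\end{align}
Each term is $\mathsf{SL}(2,\mathbb R)$ invariant. The rest of this section derives \eqref{L8} from \eqref{LOn}.

For $d=8$, the rules \eqref{Wick} and \eqref{rule} give $\fT(1)=20$, $\fT(\hat A)=0$ and
\begin{subequations}\label{traces}
\begin{align}
\fT(\hat A\hat B)={}&4(A|B)~,\qquad \fT(\hat A\hat B\hat C)=24\big([ABC]-[ACB]\big)~,\\
\fT(\hat A\hat B\hat C\hat E)={}&4[A][B][C][E]-8\sum_6[A][B][CE]+32\sum_3[AB][CE]\nonumber\\
&+8\sum_4[A]\big([BCE]+[BEC]\big)+16\big([ABCE]+[AECB]\big)\nonumber\\
&-32\big([ABEC]+[ACEB]+[ACBE]+[AEBC]\big)~.
\end{align}
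\end{subequations}
Each sum runs over the indicated number of ways of splitting the four matrices.

The flat-space coefficient $O_4$ is known \cite{vdV,FHSS}. We use the form given in section 3 of \cite{FHSS}, where the field strength is $F_{ab}=-\ri\Omega_{ab}$. In our case all components of $\Omega$ and their derivatives commute. The terms cubic in $\Omega$ drop out, since $\av{\sigma_3}=\av{\sigma_3U}=0$. Under the trace, the remaining terms are
\begin{align}
O_4={}&U^4+2UU_{;a}U_{;a}+\Big\{\frac15U_{;ab}U_{;ba}+\frac45\Omega_{ab}U_{;a}U_{;b}\Big\}_1
+\Big\{\frac35U^2\Omega_{ab}\Omega_{ab}+\frac25U\Omega_{ab}U\Omega_{ab}\Big\}_2\nonumber\\
&+\Big\{\frac13U_{;c}(\Omega_{ab}\Omega_{ab})_{;c}+\frac15U\Omega_{ab;c}\Omega_{ab;c}+\frac2{15}\Omega_{ab}\Omega_{bc}U_{;ca}\Big\}_3\nonumber\\
&+\Big\{\frac1{70}\Omega_{ab;ce}\Omega_{ab;ce}+\frac1{12}(\Omega_{ab}\Omega_{ab})^2+\frac1{15}\Omega_{ab}\Omega_{bc}\Omega_{ce}\Omega_{ea}\Big\}_4~.
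\end{align}
The subscripts only label the groups.

Since $Q$ is symmetric and $f$ is antisymmetric, \eqref{traces} yields
\begin{subequations}
\begin{gather}
\av{\hat Z^2}=4(Q|\bar Q)+24\eta~,\qquad \av{\hat Z^3}=144[fQ\bar Q]~,\\
\av{\hat Z\hat Z_{;a}\hat Z_{;a}}=48[fQ_{;a}\bar Q_{;a}]+48\big[f_{;a}(Q\bar Q)_{;a}\big]~,\\
\av{\hat Z^4}=\fT\Big(\hat f^4+2\hat f^2\big(\hat Q\hat{\bar Q}+\hat{\bar Q}\hat Q\big)-2\hat f\hat Q\hat f\hat{\bar Q}+\hat Q\hat{\bar Q}\hat Q\hat{\bar Q}\Big)=48\eta^2+{\cal R}+{\cal Q}~.
\end{gather}
\end{subequations}
In the last line we have used $\fT(\hat f^4)=48\eta^2$, $\fT(\hat Q\hat{\bar Q}\hat Q\hat{\bar Q})={\cal Q}$ and
\begin{align}
\fT(\hat f^2\hat Q\hat{\bar Q})&=h-32[f^2Q\bar Q]-64[fQf\bar Q]~,\nonumber\\
\fT(\hat f\hat Q\hat f\hat{\bar Q})&=h-128[f^2Q\bar Q]+32[fQf\bar Q]~,
\end{align}
with $h=8\eta(4[Q\bar Q]-|q|^2)+16(q[f^2\bar Q]+{\rm c.c.})$.

For the first group in braces, integration by parts gives
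\begin{equation}
\tr U_{;ab}U_{;ba}\simeq\tr\big((D^2U)^2-2\Omega_{ab}U_{;a}U_{;b}\big)~.
\end{equation}
In the third group only the part $\rho$ of $U$ contributes, and the Bianchi identity $\partial_{[a}f_{bc]}=0$ gives
\begin{equation}
\partial_a\partial_c(f_{ab}f_{bc})=\frac12\Box\eta-\frac12[f_{;a}f_{;a}]-j_aj_a~.
\end{equation}
The six contributions to $\av{O_4}$ are then
\begin{subequations}
\begin{align}
\av{U^4}={}&20\rho^4+24\rho^2(Q|\bar Q)+144\rho^2\eta+576\rho[fQ\bar Q]+48\eta^2+{\cal R}+{\cal Q}~,\\
2\av{UU_{;a}U_{;a}}\simeq{}&40\rho\,\rho_{;a}\rho_{;a}+8\rho(Q_{;a}|\bar Q_{;a})+48\rho[f_{;a}f_{;a}]-8(\Box\rho)\big((Q|\bar Q)+6\eta\big)\nonumber\\
&+96[fQ_{;a}\bar Q_{;a}]-96[(\Box f)Q\bar Q]~,\\
\av{\{\ \}_1}\simeq{}&4(\Box\rho)^2+\frac{24}5[\Box f\,\Box f]+\frac45(D^2Q|D^2\bar Q)-\frac85f_{ab}(Q_{;a}|\bar Q_{;b})~,\\
\av{\{\ \}_2}={}&-20\rho^2\eta-24\eta^2-\frac45\eta\,(Q|\bar Q)~,\\
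\av{\{\ \}_3}\simeq{}&8\eta\,\Box\rho-\frac{16}3\rho[f_{;a}f_{;a}]-\frac83\rho\,j_aj_a~,\\
\av{\{\ \}_4}\simeq{}&-\frac27[\Box f\,\Box f]+\frac73\eta^2~.
\end{align}
\end{subequations}
Their sum is \eqref{L8}.

\section{Consistency checks and open problems}

The quadratic part of \eqref{L8} is $L\simeq\frac16\bar w\Box^4w$, in agreement with \eqref{kin}. We now test the nonlinear terms in two ways, neither of which uses $O_4$.

Firstly, take $\fa=0$ and $Y=r^{2c}$, with $r=|x|$. This background is Weyl equivalent to a linear dilaton on $\mathbb R\times S^7$. The coexact three-forms on $S^7$ have frequencies $\omega=4,5,\dots$ and multiplicities $\frac1{18}(\omega^2-1)(\omega^2-4)(\omega^2-9)$. The dilaton shifts each frequency to $\sqrt{\omega^2+c^2}$. Per unit of $\ln r$, $I$ is minus the coefficient of $1/\omega$ in the large-$\omega$ expansion of the zero-point energy of a level, that is
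\begin{equation}
\frac1{36}\Big(18c^2+\frac{49}8c^4+\frac78c^6+\frac5{128}c^8\Big)~.
\end{equation}
Since ${\rm Vol}(S^7)=\pi^4/3$, this predicts
\begin{equation}
24L\big|_{r=1}=9216c^2+3136c^4+448c^6+20c^8~.
\label{radial}
\end{equation}
In flat space $f=0$, and at $r=1$ we have $\rho=c^2$, $Q_{ab}=c(\delta_{ab}-2x_ax_b)$ and
\begin{gather}
(Q|Q)=12c^2~,\qquad (Q_{;a}|Q_{;a})=384c^2~,\qquad(\Box Q|\Box Q)=11520c^2~,\nonumber\\
\Box\rho=-8c^2~,\qquad\rho_{;a}\rho_{;a}=4c^4~,\qquad{\cal Q}=-960c^4~.
\end{gather}
Substitution in \eqref{L8} reproduces all four coefficients of \eqref{radial}.

Secondly, we probe the terms containing $f$. The quartic vertex is a polynomial in the momenta, so we may treat $w$ and $\bar w$ as independent and take
\begin{equation}
w=2\cos(k\cdot x)~,\qquad\bar w=2\cos(l\cdot x)~,\qquad k^2=l^2=0~,\qquad k\cdot l=1~.
\end{equation}
Four orderings contribute equally to the quartic term of \eqref{Taylor}. For unit $\xi$ they have
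\begin{equation}
\chi(r_\xi r_{\xi+k}r_{\xi+k+l}r_{\xi+l})=30+20\Big(\frac{\alpha\beta}\gamma+\frac\gamma{\alpha\beta}\Big)~,
\end{equation}
with $\alpha=(\xi+k)^2$, $\beta=(\xi+l)^2$ and $\gamma=(\xi+k+l)^2$. The part of degree eight in the momenta of each fraction averages to $12/35$ over $S^7$. Hence the mean value of $24L$ at quartic order is $384/7$. The eight quartic terms of \eqref{L8} give, in the order written,
\begin{equation}
64+\frac{5056}{35}+192-384+\frac{192}5+384-768+384=\frac{384}7~.
\end{equation}

Formula \eqref{main} holds on every curved background, but we have expanded it into a complete Lagrangian only in flat space, for $N=1$ and $d\le8$. In particular, we have not written out the eight-dimensional terms that involve the Weyl tensor. A further open problem is the divergence of the nonlinear models of \cite{BLM,K} on backgrounds with $F\neq0$. There the kinetic operator is no longer of Laplace type.

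\end{document}
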